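\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[scale=.75]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ha}{\hat a}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title[Optimal decay rates of finite volume schemes]{Optimal decay rates of finite volume schemes for boundary-driven convection-diffusion equations on arbitrary orthogonal meshes}
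\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how fast monotone two-point finite volume schemes return to their steady state, for Fokker-Planck equations with mixed Dirichlet and no-flux boundary conditions. We show that the $L^1$ error and all relative entropies decay at a rate which is bounded from below only in terms of the domain, its Dirichlet boundary, a lower bound $\alpha$ on the effective diffusion and a bound $V$ on the drift. The mesh need not be regular and the boundary data play no role. We then determine the worst case. For the upwind and Scharfetter-Gummel schemes on a convex domain of $\R^d$, with a diffusion of bounded contrast, the rate is at least $\alpha e^{-C(1+V/\alpha)}$ on every orthogonal mesh. As the mesh size tends to $0$ and $V/\alpha\to\infty$, the smallest possible rate is $\alpha\exp(-(\sqrt d+o(1))RV/\alpha)$, where $R$ is the largest distance to the Dirichlet boundary.
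\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the speed of relaxation of finite volume schemes for linear convection-diffusion equations driven by their boundary. The drift is only assumed to be bounded. It need not be a gradient, its divergence has no sign, and the steady state is in general unknown.

Bodineau, Lebowitz, Mouhot and Villani \cite{BLMV} showed that such equations dissipate entropies relative to their steady state, and Filbet and Herda \cite{FH} designed a scheme with the same property. Chainais-Hillairet and Herda \cite[Theorem 2.7]{CH} then established it for the $B$-schemes of \cite{CD}, a family which contains the upwind, centered and Scharfetter-Gummel discretizations. They deduced exponential decay with a rate of order
\begin{equation}\label{e:old}
\xi\,\beta\,\alpha\,\frac{m^\infty}{M^\infty}.
\end{equation}
Here $\xi$ measures the regularity of the mesh, $\beta$ is a lower bound on the flux function, $\alpha$ is a lower bound on the diffusion, and $m^\infty$, $M^\infty$ are bounds on the steady state. The quantity \eqref{e:old} degenerates with the mesh, and also when the Dirichlet datum approaches zero somewhere. Its dependence on the P\'eclet number $\nu=V/\alpha$, where $V$ bounds the drift, is hidden in $m^\infty$ and $M^\infty$. These were estimated by De Giorgi's method in \cite{CMV,CH2}, and the bound on $\ln M^\infty$ given by \cite{CH2} is of order $\nu^4/\beta^2$. Later decay estimates concern nonlinear schemes \cite{CCHK}, hybrid schemes \cite{CHLM} and expanding domains \cite{LLW}. They are proved for gradient drifts on regular meshes.

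More is known for the continuous equation. With constant diffusion and Dirichlet conditions, the principal eigenvalue has been minimized over bounded drifts in \cite{HNR}, and the large drift limit, where the inradius appears, is studied in \cite{HRR}. Elliptic estimates with the optimal constant $e^{C\nu}$ are proved in \cite{SS} for H\"older continuous diffusions. We are not aware of a discrete counterpart of these results.

We prove that the rate of a $B$-scheme is bounded from below independently of $\xi$, $m^\infty$ and $M^\infty$, and we find its optimal dependence on $\nu$. The bound is $\alpha e^{-C(1+\nu)}$ on every mesh for the upwind scheme, for every $B$-scheme in the plane, and for the Scharfetter-Gummel scheme on convex domains with a diffusion of bounded contrast. It holds for every $B$-scheme on regular meshes. In the remaining cases we lose at most a factor $\ln\nu$ in the exponent. We also identify the sharp constant in the exponent on fine meshes. It exceeds the largest distance to the Dirichlet boundary by a factor $\sqrt d$, which comes from the drift being bounded edge by edge.

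The proof uses no bound on the steady state. We estimate instead the mean exit time of the Markov chain underlying the scheme. We view the scheme as an exact equation on a metric graph, by combining the original derivation of the Scharfetter-Gummel flux \cite{SG} with the cable systems of \cite{Var}. We then run Moser's iteration \cite{Mos}, using the embedding of $BV$ as in \cite{BCF}. On degenerate meshes each step of the iteration may cost a factor $e^{C\nu}$, and a geometric argument is needed to show that these costs are summable. For random walks without drift on orthogonal tilings with few assumptions on the cells, we refer to \cite{BG}.

\subsection*{Outline}
Section \ref{sec:fpe} presents the schemes and the main results, Theorems \ref{theo:main} and \ref{theo:opt}. Section \ref{sec:harnack} contains the weak Harnack inequality on which they rest. In Section \ref{sec:rates} we derive the lower bounds on the rate and prove their optimality. Section \ref{sec:conclusion} records what remains open.

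\section{Fokker-Planck equations}\label{sec:fpe}

Let $\Omega\subset\R^d$, $d\geq2$, be a bounded connected polyhedral open set with Lipschitz boundary $\Gamma=\Gamma_D\cup\Gamma_N$. We consider
\[
\partial_tf+\nabla\cdot(\mathbf U f-a\nabla f)=0\ \text{ in }\Omega,\qquad f=f^D\ \text{ on }\Gamma_D,\qquad(\mathbf Uf-a\nabla f)\cdot\bn=0\ \text{ on }\Gamma_N,
\]
under the assumption
\begin{equation}\label{h:D}\tag{H1}
\Gamma_D\text{ is a nonempty finite union of closed convex polytopes of dimension }d-1.
\end{equation}
With $d_\Omega$ the geodesic distance in $\Omega$, we set
\[
R=\sup_{x\in\Omega}d_\Omega(x,\Gamma_D).
\]
Unless stated otherwise, $C$ denotes constants depending only on $\Omega$ and $\Gamma_D$.

\subsection{Numerical schemes}

\subsubsection{Mesh and time discretization}
A mesh is a finite partition $\T$ of $\Omega$ into open convex polytopes $K$, each with a point $x_K\in K$. Its edges (faces if $d\geq3$) are either interior, $\sigma=K|L$, or contained in $\Gamma_D$ or in $\overline{\Gamma_N}$. We write $\E^D$ for the Dirichlet edges, $\E_K^D$ for those of $K$, and $m(\cdot)$ for the measure of cells and edges. Let $d_\sigma=|x_K-x_L|$ if $\sigma=K|L$ and $d_\sigma=d(x_K,\sigma)$ if $\sigma\in\E^D_K$, and let $\tau_\sigma=m(\sigma)/d_\sigma$. Our only requirement is orthogonality:
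\begin{equation}\label{h:orth}\tag{H2}
x_L-x_K=d_\sigma\bn_{K,\sigma}\quad\text{for all }\sigma=K|L,
\end{equation}
where $\bn_{K,\sigma}$ is the unit normal pointing out of $K$. The size of the mesh is $h=\max_K\diam K$, and the time step is $\Delta t>0$.

Let $d_{K,\sigma}$ be the distance from $x_K$ to the hyperplane of $\sigma$. The cone with base $\sigma$ and apex $x_K$ has volume $m(\sigma)d_{K,\sigma}/d$, and $d_\sigma=d_{K,\sigma}+d_{L,\sigma}$ on interior edges. We denote by $\xi$ the largest number in $(0,1/2]$ such that $d_{K,\sigma}\geq\xi d_\sigma$ on both sides of all interior edges. No lower bound on $\xi$ is assumed.

Cell values $(g_K)$ are identified with a piecewise constant function on $\Omega$, with $L^p(\Omega)$ norm $\|g\|_p$. A sum $\sum_\sigma$ runs over all interior edges $\sigma=K|L$, and a sum $\sum_{\sigma=K|L}$ over the interior edges of a given cell $K$.

\subsubsection{Definition of the schemes}
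The data are diffusion coefficients $a_\sigma>0$, drifts $U_{K,\sigma}$ with $U_{K,\sigma}=-U_{L,\sigma}$ on $\sigma=K|L$, and real boundary values $f^D_\sigma$. Let $B$ be a continuous function with $B(0)=1$ and $B(-x)-B(x)=x$. On interior and Dirichlet edges we set $y_{K,\sigma}=U_{K,\sigma}d_\sigma/a_\sigma$ and $c_{K,\sigma}=\tau_\sigma a_\sigma B(-y_{K,\sigma})$, and we assume
\begin{equation}\label{h:B}\tag{H3}
B(\pm y_{K,\sigma})>0.
\end{equation}
The upwind, centered and Scharfetter-Gummel fluxes correspond respectively to $B(x)=1+\max(-x,0)$, $B(x)=1-x/2$ and $B(x)=B_{SG}(x)=x/(e^x-1)$. The implicit scheme of \cite{CH} reads
\begin{equation}\label{e:scheme}
m(K)\frac{f_K^{n+1}-f_K^n}{\Delta t}+(\M f^{n+1})_K=b_K^D,
\end{equation}
where
\[
(\M f)_K=\sum_{\sigma=K|L}(c_{K,\sigma}f_K-c_{L,\sigma}f_L)+\sum_{\sigma\in\E^D_K}c_{K,\sigma}f_K,\qquad b^D_K=\sum_{\sigma\in\E_K^D}\tau_\sigma a_\sigma B(y_{K,\sigma})f^D_\sigma .
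\]

\subsubsection{Effective coefficients}
Define
\[
P_{K,\sigma}=\ln\frac{B(-y_{K,\sigma})}{B(y_{K,\sigma})},\qquad \ha_\sigma=\frac{U_{K,\sigma}d_\sigma}{P_{K,\sigma}}\quad(\ha_\sigma=a_\sigma\text{ if }U_{K,\sigma}=0).
\]
Since $e^{P_{K,\sigma}}-1=y_{K,\sigma}/B(y_{K,\sigma})$, we have $a_\sigma B(\pm y_{K,\sigma})=\ha_\sigma B_{SG}(\pm P_{K,\sigma})$. Every $B$-scheme is thus a Scharfetter-Gummel scheme with diffusion $\ha_\sigma$. We assume
\begin{equation}\label{h:coef}\tag{H4}
\ha_\sigma\geq\alpha>0,\qquad|U_{K,\sigma}|\leq V,
\end{equation}
and we set
\[
\nu=V/\alpha,\qquad\Lambda=\max\ha_\sigma/\alpha\geq1,\qquad P=\max|P_{K,\sigma}|.
\]
Note that $|P_{K,\sigma}|\leq\nu d_\sigma$, hence $P\leq2\nu h$.

\begin{rema}\label{r:flux}
The ratio $\ha_\sigma/a_\sigma$ is the logarithmic mean of $B(y_{K,\sigma})$ and $B(-y_{K,\sigma})$. Suppose that $a_\sigma\geq\alpha$ and $|U_{K,\sigma}|\leq V$. For the Scharfetter-Gummel flux, $\ha_\sigma=a_\sigma$. For the upwind flux, $a_\sigma\leq\ha_\sigma\leq a_\sigma+2Vh$ and $P\leq\ln(1+2\nu h)$. For any flux with $B(\pm y_{K,\sigma})\geq\beta$, as in \cite{CH}, \eqref{h:coef} holds with $\alpha\beta$ in place of $\alpha$. For the centered flux with $|y_{K,\sigma}|\leq1$, one has $\beta=1/2$ and $P\leq\ln3$.
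\end{rema}

\subsection{Discrete steady state and exit time}
The transpose of $\M$ is given by
\[
(\M^\top v)_K=\sum_{\sigma=K|L}c_{K,\sigma}(v_K-v_L)+\sum_{\sigma\in\E_K^D}c_{K,\sigma}v_K .
\]
The mesh is connected and has a Dirichlet edge, so $\M^\top$ obeys the strong maximum principle and $\M^{-1}$ has positive entries. In the same way \eqref{e:scheme} is uniquely solvable, and it preserves non-negativity if $f^D\geq0$. The steady state $f^\infty=\M^{-1}b^D$ is positive if $f^D\geq0$ and $f^D\not\equiv0$. We define the mean exit time $u>0$ and the rate $\kappa$ by
\begin{equation}\label{e:exit}
(\M^\top u)_K=m(K)\quad\forall K\in\T,\qquad T=\max_Ku_K,\qquad\kappa=\frac1{2T}.
\end{equation}
They depend neither on $f^D$ nor on $\Delta t$.

\subsection{Reformulation on a metric graph}
To each interior edge $\sigma=K|L$ we attach the segment $[x_K,x_L]$, parametrized by the arclength $s\in[0,d_\sigma]$ from $x_K$ and endowed with the measure $\mathrm d\mu=m(\sigma)\,\mathrm ds$. The segments are glued at their endpoints only. On such a segment we write $g'=\mathrm dg/\mathrm ds$, $\ha=\ha_\sigma$, $U=U_{K,\sigma}$ and $\bn=\bn_{K,\sigma}$. For a Lipschitz function $g$ on this graph, $\int g\dmu$ is its integral on the graph, whereas $\int_\Omega g=\sum_Km(K)g_K$ involves only its values at the vertices.

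For each interior edge we choose an adjacent cell $L(\sigma)$ with $d_{L(\sigma),\sigma}\geq d_\sigma/2$. The formula for the volume of cones gives
\begin{equation}\label{e:big}
\int1\dmu\leq d\,m(\Omega),\qquad\sum_\sigma m(\sigma)d_\sigma\,g_{L(\sigma)}\leq2d\int_\Omega g\quad\text{for }g\geq0.
\end{equation}
The total variation in $\Omega$ of the piecewise constant function $g$ is
\[
|Dg|(\Omega)=\sum_\sigma m(\sigma)|g_K-g_L|\leq\int|g'|\dmu .
\]
Let $\chi=d/(d-1)$ and let $M$ be a median of $g$ in $\Omega$. We use the Sobolev, Poincar\'e and trace inequalities in $BV(\Omega)$ (see \cite[Chapter 3]{AFP}) in the form
\begin{equation}\label{e:BV}
\|g\|_\chi+\int_\Gamma|g|\leq C\big(|Dg|(\Omega)+\|g\|_1\big),\qquad\|g-M\|_1+\int_\Gamma|g-M|\leq C|Dg|(\Omega).
\end{equation}

\begin{lem}\label{l:green}
Extend positive cell values $v$ to the graph by solving $\ha v''+Uv'=0$ on each segment, and let $\psi=\ln v$. Then $v$ is monotone on each segment and
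\begin{equation}\label{e:edge}
v(s)\geq\frac s{d_\sigma}\,e^{-|P_{K,\sigma}|}\,v_L .
\end{equation}
Moreover, for every Lipschitz function $G$ on the graph,
\begin{equation}\label{e:green}
\int(\ha\psi'^2+U\psi')G\dmu=\int\ha\psi'G'\dmu+\sum_K\frac{G_K}{v_K}\sum_{\sigma=K|L}c_{K,\sigma}(v_L-v_K).
\end{equation}
\end{lem}

\begin{proof}
We have $v=(1-\theta)v_K+\theta v_L$ with $\theta(s)=\int_0^se^{-Ut/\ha}\mathrm dt\big/\int_0^{d_\sigma}e^{-Ut/\ha}\mathrm dt$. This gives the monotonicity, \eqref{e:edge}, and $m(\sigma)\ha\,v'(0)=c_{K,\sigma}(v_L-v_K)$. The same formula holds at the other end after reversing the orientation. To obtain \eqref{e:green}, multiply $\ha\psi''+\ha\psi'^2+U\psi'=0$ by $G$ and integrate by parts on each segment.
\end{proof}

\subsection{Entropy decay and long-time behavior}
For a convex function $\phi:[0,\infty)\to[0,\infty)$ with $\phi(1)=0$, the relative entropy is $H_\phi^n=\int_\Omega f^\infty\phi(f^n/f^\infty)$. The influence of the mesh on our estimates is measured by
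\[
Q=P\ln(2+Z),\qquad Z=\begin{cases}0&\text{if }d=2,\\ \min\{P,\ln(1/\xi),\Lambda\}&\text{if $d\geq3$ and $\Omega$ is convex},\\ \min\{P,\ln(1/\xi)\}&\text{otherwise.}\end{cases}
\]

\begin{theo}\label{theo:main}
Assume \eqref{h:D}--\eqref{h:coef}. For all initial and boundary data, all $\Delta t>0$ and all $n\geq0$,
\begin{equation}\label{e:decay}
\|f^n-f^\infty\|_1\leq2\,(1+\kappa\Delta t)^{-n}\,\|f^0-f^\infty\|_1 .
\end{equation}
If $f^0\geq0$, $f^D\geq0$ and $f^D\not\equiv0$, then also $H^n_\phi\leq2(1+\kappa\Delta t)^{-n}H_\phi^0$ for every $\phi$. The rate $\kappa$ defined in \eqref{e:exit} satisfies the following bounds.
\begin{enumerate}
\item[(i)] $\kappa\geq\alpha\exp\big(-C(1+\nu+Q)\big)$.
\item[(ii)] For each $\eps>0$ there is $\delta>0$, depending only on $\eps$, $\Omega$ and $\Gamma_D$, such that
\[
\kappa\geq\alpha\exp\big(-(\sqrt d\,R+\eps)\nu\big)\qquad\text{whenever }h\leq\delta\text{ and }\sqrt\Lambda+Q\leq\delta\nu .
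\]
\end{enumerate}
\end{theo}

\begin{rema}\label{r:cases}
Since $P\leq2\nu h\leq C\nu$, we have $\kappa\geq\alpha\exp(-C(1+\nu\ln(2+\nu)))$ in all cases. The bound improves to $\alpha e^{-C(1+\nu)}$ if $d=2$, if $h\ln(2+\nu)\leq1$, and for the upwind and centered schemes of Remark \ref{r:flux}. It also does under a lower bound on $\xi$, and on convex domains under an upper bound on $\Lambda$, with $C$ depending on that bound. If $\Delta t\leq k$, then $(1+\kappa\Delta t)^{-n}\leq\exp(-n\Delta t\ln(1+\kappa k)/k)$, which is the form used in \cite{CH}. There the quadratic entropy decays with prefactor $1$ instead of $2$, at the rate \eqref{e:old}.
\end{rema}

The constant in (ii) cannot be improved, whatever the flux.

\begin{theo}\label{theo:opt}
Let $\Omega$ be convex, assume \eqref{h:D}, and fix $B$ and $\eps>0$. For every large enough $\nu=V/\alpha$, there are Voronoi meshes of arbitrarily small size and drifts $|U_{K,\sigma}|\leq V$ for which the scheme with $a_\sigma=\alpha$ satisfies \eqref{h:B} and has a solution such that
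\[
\|f^n-f^\infty\|_1=(1+\lambda\Delta t)^{-n}\|f^0-f^\infty\|_1\neq0,\qquad\lambda\leq\alpha\exp\big(-(\sqrt d\,R-\eps)\nu\big).
\]
\end{theo}

\begin{cor}
Let $\Omega$ be convex, let $\Lambda_0\geq1$, and consider the upwind or the Scharfetter-Gummel scheme. Let $\alpha\kappa_*(\nu,h_0)$ be the largest rate for which \eqref{e:decay} holds for all orthogonal meshes of size at most $h_0$, all $a_\sigma\in[\alpha,\Lambda_0\alpha]$ and all $|U_{K,\sigma}|\leq\nu\alpha$. Then $\kappa_*\geq e^{-C(1+\nu)}$ with $C=C(\Omega,\Gamma_D,\Lambda_0)$, and
\[
\lim_{\nu\to\infty,\ h_0\to0}\ \frac1\nu\ln\kappa_*(\nu,h_0)=-\sqrt d\,R,
\]
with no relation required between $\nu$ and $h_0$.
\end{cor}

Indeed, Remark \ref{r:flux} gives $Q\leq C(\Lambda_0)\nu h$ and $\Lambda\leq\Lambda_0+2\nu h$ for both schemes, so the two theorems apply.

\begin{proof}[Proof of the decay estimates in Theorem \ref{theo:main}]
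The scheme and the steady equation can be written together as
\[
\big(m(K)+\Delta t\,\M_{KK}\big)\binom{f_K^{n+1}}{f_K^\infty}=m(K)\binom{f^n_K}{f_K^\infty}+\Delta t\sum_{\sigma=K|L}c_{L,\sigma}\binom{f_L^{n+1}}{f_L^\infty}+\Delta t\,b_K^D\binom11 .
\]
The functions $|x-y|$ and $y\phi(x/y)$ are convex and one-homogeneous, and they vanish on the diagonal. Applying them, we see that $g^n=|f^n-f^\infty|$ and $g^n=f^\infty\phi(f^n/f^\infty)$ satisfy
\[
m(K)(g_K^{n+1}-g_K^n)+\Delta t\,(\M g^{n+1})_K\leq0 .
\]
Multiply by $T+u_K$ and sum over $K$. Since $(\M^\top(T+u))_K\geq m(K)\geq\kappa\,m(K)(T+u_K)$, we get
\[
(1+\kappa\Delta t)\int_\Omega(T+u)g^{n+1}\leq\int_\Omega(T+u)g^n .
\]
We conclude using $T\leq T+u\leq2T$.
\end{proof}

It remains to estimate $T$. After rescaling space and time, and increasing $V$ if necessary, we assume from now on that
\[
m(\Omega)=1,\qquad\alpha=1,\qquad\nu\geq2 .
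\]
As $B_{SG}(x)\geq e^{-|x|}$, we then have
\begin{equation}\label{e:c}
c_{K,\sigma}\geq\tau_\sigma e^{-|P_{K,\sigma}|},\qquad c_{K,\sigma}-c_{L,\sigma}=m(\sigma)U_{K,\sigma}\quad\text{on }\sigma=K|L.
\end{equation}

\section{A weak Harnack inequality}\label{sec:harnack}

Let $w=1+T-u$, extended to the graph as in Lemma \ref{l:green}, and let $\psi=\ln w$. Then $\min w=1$ and
\begin{equation}\label{e:w}
\sum_{\sigma=K|L}c_{K,\sigma}(w_L-w_K)=m(K)-\sum_{\sigma\in\E_K^D}c_{K,\sigma}u_K\leq m(K).
\end{equation}
By \eqref{e:green}, for all $G\geq0$,
\begin{equation}\label{e:super}
\int(\ha\psi'^2+U\psi')G\dmu\leq\int\ha\psi'G'\dmu+\int_\Omega G .
\end{equation}
For $\gamma>0$ we set
\[
S(\gamma)=-\frac1\gamma\ln\int_\Omega e^{-\gamma\psi},\qquad\Rm(\gamma)=\frac{\ln(2+\gamma\nu)}\gamma,\qquad\gamma_k=\gamma\chi^k .
\]
Both functions are non-increasing, and $S(\gamma)\to\min\psi=0$ as $\gamma\to\infty$. We also have $\sum_{k\geq0}\Rm(\gamma_k)\leq C\Rm(\gamma)$, and $\ln\nu\leq C\Rm(\gamma)$ if $\gamma\leq1$.

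\begin{prop}\label{p:harnack}
If $0<\gamma\leq\min\{1/2,1/(\nu h)\}$, then $S(\gamma)\leq C\big(\Rm(\gamma)+Q\big)$.
\end{prop}

The next three subsections prove this for the different values of $Z$.

\subsection{General domains}

\begin{lem}\label{l:moser}
For $0<\gamma\leq1$, we have $S(\gamma)\leq C\Rm(\gamma)+CP\ln\big(2+\min\{1/\gamma,P,\ln(1/\xi)\}\big)$.
\end{lem}

\begin{proof}
We proceed in three steps.

\emph{Step 1: Large exponents.} Let $\gamma>0$ and $z=w^{-\gamma/2}$. By convexity, \eqref{e:w} and $w\geq1$,
\[
\sum_{\sigma=K|L}c_{K,\sigma}(z_K-z_L)\leq\frac\gamma2\,m(K)z_K .
\]
Multiply by $z_K$ and sum over $K$. Labelling each edge so that $L=L(\sigma)$ and using \eqref{e:c}, we find
\[
\sum_\sigma\Big[c_{K,\sigma}(z_K-z_L)^2+m(\sigma)U_{K,\sigma}z_L(z_K-z_L)\Big]\leq\frac\gamma2\|z\|_2^2 .
\]
Let $Y^2=\sum_\sigma\tau_\sigma(z_K-z_L)^2$. By \eqref{e:big} and \eqref{e:c}, $e^{-P}Y^2\leq\sqrt{2d}\,\nu Y\|z\|_2+\frac\gamma2\|z\|_2^2$, so that $Y\leq Ce^P(\nu+\sqrt\gamma)\|z\|_2$. Since $|z_K^2-z_L^2|\leq2z_L|z_K-z_L|+|z_K-z_L|^2$, it follows that
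\[
|Dz^2|(\Omega)\leq CY\|z\|_2+2hY^2\leq Ce^{2P}(\nu^2+\gamma)\|z^2\|_1 .
\]
By \eqref{e:BV}, $S(\gamma)-S(\chi\gamma)\leq\gamma^{-1}\big(2P+\ln(C(\nu^2+\gamma))\big)$. Summing over the exponents $\chi^k/4$ gives
\begin{equation}\label{e:top}
S(\gamma)\leq C(P+\ln\nu)\quad\text{for }\gamma\geq1/4 .
\end{equation}

\emph{Step 2: Small exponents.} Let $\gamma\leq1/2$, $G=e^{-\gamma\psi}$ and $\I(\gamma)=\int G\dmu+\int_\Omega G$. Since $\psi'G'\leq0$, \eqref{e:super} and Young's inequality give $\int\psi'^2G\dmu\leq\nu^2\int G\dmu+2\int_\Omega G$. Hence
\begin{equation}\label{e:grad}
\int|G'|\dmu\leq\frac\gamma{2\nu}\int\psi'^2G\dmu+\frac{\gamma\nu}2\int G\dmu\leq\gamma\nu\,\I(\gamma).
\end{equation}
By \eqref{e:edge}, the contribution of an edge $\sigma$ to $\int G\dmu$ is at most $2m(\sigma)d_\sigma e^{\gamma|P_{K,\sigma}|}G_{L(\sigma)}$. By monotonicity it is also at most $m(\sigma)d_\sigma(G_K+G_L)$. Let $\ell_L\leq2\diam L$ be the largest $d_\sigma$ among the edges with $L(\sigma)=L$, and $\ell_L=0$ if there is none. We obtain
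\begin{equation}\label{e:I}
\I(\gamma)\leq C\sum_Lm(L)\,e^{\gamma\min\{P,\nu\ell_L\}}G_L,\qquad\I(\gamma)\leq\frac C\xi\int_\Omega G .
\end{equation}
Together with \eqref{e:BV} and \eqref{e:grad}, this yields
\[
S(\gamma)-S(\chi\gamma)\leq C\Rm(\gamma)+\min\{P,\gamma^{-1}\ln(1/\xi)\}.
\]

\emph{Step 3: Summation.} We add these inequalities for the exponents $\gamma_k<1/4$ and use \eqref{e:top}. It remains to bound the sum of the terms $\min\{P,\gamma_k^{-1}\ln(1/\xi)\}$. There are at most $C\ln(2+1/\gamma)$ of them, each at most $P$. Those with $\gamma_kP\leq1$ add up to at most $C/\gamma$, and the others number at most $C\ln(2+P)$. Among the latter, those with $\gamma_kP\geq\ln(1/\xi)$ add up to at most $CP$, and at most $C\ln(2+\ln(1/\xi))$ terms remain.
\end{proof}

\subsection{Planar domains}
In the plane, a cell carrying a long edge has a large perimeter. This allows us to skip steps of the iteration.

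\begin{proof}[Proof of Proposition \ref{p:harnack} for $d=2$]
Let $G\geq0$ be piecewise constant and extended by zero outside $\Omega$. Its variation is at least $2G_L$ on every line meeting $L$. Integrating over the lines orthogonal to a diameter of $L$ and using the trace inequality, we get
\begin{equation}\label{e:plane}
\ell_LG_L\leq C\big(|DG|(\Omega)+\|G\|_1\big).
\end{equation}
Let $n$ be such that $1/4<\gamma_n\leq1/2$, and set $\Sigma_k=-\gamma_k^{-1}\ln\I(\gamma_k)$. We claim that for each $1\leq k\leq n$ there is $j<k$ with $\Sigma_j\leq\Sigma_k+C\Rm(\gamma_j)$.

Consider the first sum in \eqref{e:I} for the exponent $\gamma_k$. If the cells with $\gamma_k\nu\ell_L\leq1$ carry half of it, then $S(\gamma_k)\leq\Sigma_k+C/\gamma_k$. By \eqref{e:BV} and \eqref{e:grad}, $\Sigma_{k-1}\leq S(\gamma_k)+C\Rm(\gamma_{k-1})$, and we take $j=k-1$.

Otherwise, since $m(\Omega)=1$, some cell $L$ satisfies $\gamma_k\nu\ell_L>1$ and $\psi_L\leq\Sigma_k+\nu\ell_L+C/\gamma_k$. Let $j<k$ be the largest index with $\gamma_j\nu\ell_L\leq2$. It exists because $\gamma\nu h\leq1$, and it satisfies $\gamma_j\nu\ell_L>1/2$. Applying \eqref{e:plane} and \eqref{e:grad} to $e^{-\gamma_j\psi}$ gives $\Sigma_j\leq\psi_L+C\Rm(\gamma_j)$. As $\nu\ell_L\leq2/\gamma_j$, the claim follows.

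Iterating the claim, we get $\Sigma_0\leq\Sigma_n+C\Rm(\gamma)$. Finally $\Sigma_n\leq S(\gamma_n)\leq C(P+\ln\nu)$ by \eqref{e:top}, and $S(\gamma)\leq\Sigma_0+C/\gamma$ by \eqref{e:I}.
\end{proof}

\subsection{Convex domains}
Let $\Omega$ be convex. We will penalize $\psi$ so that the long edges crossed during the iteration are almost orthogonal to each other. The dimension then limits their number.

We use the classical description of orthogonal meshes as power diagrams \cite{Aur}. By \eqref{h:orth}, the vector field equal to $x_K$ on $K$ has a symmetric non-negative distributional gradient. It is therefore the gradient of a convex function, which coincides on $K$ with
\[
\varphi_K(x)=x_K\cdot x-\tfrac12|x_K|^2+\tfrac12\omega_K
\]
for some $\omega_K\in\R$. For two cells $J$ and $K$, let
\begin{equation}\label{e:pi}
\pi^J_K=2(\varphi_J-\varphi_K)(x_J)=|x_K-x_J|^2+\omega_J-\omega_K .
\end{equation}
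By convexity $\pi_K^J\geq0$, and so $\pi^J_K\leq\pi^J_K+\pi^K_J=2|x_K-x_J|^2$. For $x\in\sigma=K|L$, the identity $\varphi_K(x)=\varphi_L(x)$ gives $\pi^J_L-\pi^J_K=2d_\sigma(x-x_J)\cdot\bn_{K,\sigma}$. Taking $J=K$, we find $\omega_L-\omega_K=d_\sigma(d_{L,\sigma}-d_{K,\sigma})$. Since $(x-x_J)\cdot\bn\geq0$ on $\Gamma$, the divergence theorem applies with a favorable sign, and we obtain
\begin{equation}\label{e:lap}
\sum_{\sigma=K|L}\tau_\sigma(\pi_L^J-\pi_K^J)\leq2d\,m(K),\qquad\omega_K\leq\omega_L\ \text{ if }L=L(K|L).
\end{equation}

\begin{lem}\label{l:pen}
Let $\A$ be a set of at most $d+1$ cells, let $N>0$, and let $\Theta=N\sum_{J\in\A}\pi^J$, extended affinely to each segment. Let $\ell^\Theta_L$ be the largest $d_\sigma$ among the edges with $L(\sigma)=L$ and $|\Theta'|\leq3\nu$, and $\ell_L^\Theta=0$ if there is none. If $0<\gamma\leq1/(2\sqrt\Lambda)$, then $G=e^{-\gamma(\psi+\Theta)}$ satisfies
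\[
\|G\|_\chi\leq C(1+\gamma\nu)\Big(1+\frac N{\gamma\nu^2}\Big)\sum_Lm(L)\,e^{4\gamma\nu\ell^\Theta_L}G_L .
\]
\end{lem}

\begin{proof}
Let $W$, $X$, $Y$ be the integrals of $G$, $\psi'^2G$, $\Theta'^2G$ with respect to $\mu$, and let $E=C(1+N/\gamma)\int_\Omega G$ with $C$ large. By \eqref{e:lap},
\[
\gamma\big(Y-\sqrt{XY}\big)\leq-\int\Theta'G'\dmu=\sum_KG_K\sum_{\sigma=K|L}\tau_\sigma(\Theta_L-\Theta_K)\leq CN\int_\Omega G,
\]
so $Y\leq X+E$. In \eqref{e:super} we use $\psi'G'\leq\gamma|\psi'\Theta'|G$ together with
\[
|U\psi'|+\gamma\ha|\psi'\Theta'|\leq\tfrac12\ha\psi'^2+\nu^2+\gamma^2\Lambda\Theta'^2 .
\]
This gives $X\leq2\nu^2W+Y/2+E$. Consequently $X,Y\leq4\nu^2W+4E$.

The edges with $|\Theta'|>3\nu$ contribute at most $Y/(9\nu^2)\leq\frac49W+E/\nu^2$ to $W$. By \eqref{e:edge}, any other edge contributes at most $2m(\sigma)d_\sigma e^{4\gamma\nu d_\sigma}G_{L(\sigma)}$. With \eqref{e:big} we deduce
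\[
W\leq C\sum_Lm(L)e^{4\gamma\nu\ell_L^\Theta}G_L+CE/\nu^2 .
\]
Finally $\int|G'|\dmu\leq\gamma\sqrt W(\sqrt X+\sqrt Y)\leq C\gamma\nu(W+E/\nu^2)$, and \eqref{e:BV} concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:harnack} for convex $\Omega$]
In view of Lemma \ref{l:moser}, it suffices to prove the bound with $Z=\Lambda$. Let $n\geq0$ be the first index with $\gamma_n>1/(2\sqrt\Lambda)$. Lemma \ref{l:moser} gives $S(\gamma_n)\leq C\Rm(\gamma)+CP\ln(2+\Lambda)$, so we only need to show that
\begin{equation}\label{e:goal}
S(\gamma)\leq S(\gamma_n)+C\Rm(\gamma).
\end{equation}
Set
\[
\rho=\frac1{\gamma\nu}\geq h,\qquad r_k=2^{-k}\rho,\qquad N_k=\frac{5d\,\nu\rho}{r_k^2}.
\]
For $k=n-1,\dots,0$ in turn we will choose a number $s_k\in[0,\rho]$ and, when $s_k>0$, a cell $J_k$. We put
\[
\A_k=\{J_j:\ k\leq j<n,\ s_j\geq r_k\},\qquad\Theta_k=N_k\sum_{J\in\A_k}\pi^J,\qquad S_k=-\frac1{\gamma_k}\ln\int_\Omega e^{-\gamma_k(\psi+\Theta_k)}.
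\]
Thus $\A_n=\emptyset$, $S_n=S(\gamma_n)$ and $S_0\geq S(\gamma)$. The choice will ensure that, when $s_k>0$,
\begin{equation}\label{e:chain}
|x_{J_k}-x_J|\geq s_k\quad\text{and}\quad\pi^J_{J_k}\leq\frac{3r_k^2}{5d}\qquad\text{for all }J\in\A_{k+1}.
\end{equation}

\emph{Step 1: If \eqref{e:chain} holds for all indices at least $k$, then $\A_k$ has at most $d+1$ elements.} Let $J_i,J_j\in\A_k$ with $i>j$. Then $s_i\geq r_k\geq r_{j+1}$, so $J_i\in\A_{j+1}$ and \eqref{e:chain} applies to this pair. In particular $J_i\neq J_j$. Suppose that $\A_k$ contains $d+2$ cells. Denote their points by $p_0,\dots,p_{d+1}$, in the order in which they were chosen, and their weights by $\omega_0,\dots,\omega_{d+1}$. The vectors $v_i=p_i-p_{i-1}$ have length at least $r_k$. By \eqref{e:pi},
\[
0\leq|p_j-p_i|^2-(\omega_j-\omega_i)\leq\frac{3r_k^2}{5d}\qquad\text{for }i\leq j .
\]
For $i<j$, the weights cancel in the identity
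\[
2v_i\cdot v_j=|p_j-p_{i-1}|^2+|p_{j-1}-p_i|^2-|p_j-p_i|^2-|p_{j-1}-p_{i-1}|^2,
\]
and so $|v_i\cdot v_j|\leq3r_k^2/(5d)$. The Gram matrix of the $d+1$ vectors $v_i\in\R^d$ is then strictly diagonally dominant, which is impossible.

\emph{Step 2: Choice of $s_k$ and $J_k$.} Apply Lemma \ref{l:pen} with $\Theta=\Theta_{k+1}$ and the exponent $\gamma_k$. Since $N_{k+1}/(\gamma_k\nu^2)\leq C4^k$, it gives
\begin{equation}\label{e:step}
e^{-\gamma_kS_{k+1}}\leq C4^k(1+\gamma_k\nu)\sum_Lm(L)\exp\big(-\gamma_k(\psi_L+\Theta_L-4\nu\ell_L^\Theta)\big).
\end{equation}
We sort the cells into classes. One class consists of the cells with $\Theta_L\geq12\nu\rho$. The other cells are sorted according to the cube containing $x_L$, in a grid of cubes of diameter $4^{-k}\rho$. There are at most $C(1+4^k\gamma\nu)^d$ classes, and we select the one contributing most to the sum in \eqref{e:step}. We will choose $s_k$ and $J_k$ so that
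\begin{equation}\label{e:class}
\Theta_L-4\nu\ell_L^\Theta\geq\Theta_{k,L}-C\nu(s_k+r_k)\quad\text{for all $L$ in the selected class}.
\end{equation}

If it is the first class, we take $s_k=0$. Then $\A_k\subset\A_{k+1}$ and $\Theta_k\leq\Theta/4$. As $4\nu\ell_L^\Theta\leq8\nu\rho\leq\frac34\Theta_L$, \eqref{e:class} holds.

Otherwise, let $J_k$ be a cell of the class with the largest $\ell^\Theta_L$, and let
\[
s_k=\min\big(\{\rho\}\cup\{|x_{J_k}-x_J|:J\in\A_{k+1}\}\big).
\]
Property \eqref{e:chain} follows from $\Theta_{J_k}<12\nu\rho$. For $L$ in the class, $N_k\pi^{J_k}_L\leq2N_k16^{-k}\rho^2\leq C\nu r_k$, so $\Theta_{k,L}\leq\Theta_L+C\nu r_k$. It remains to check that
\[
\ell^\Theta_{J_k}\leq2s_k+r_k .
\]
This is clear if $s_k=\rho$. If not, take $J\in\A_{k+1}$ with $|x_{J_k}-x_J|=s_k$, and let $\sigma=K|J_k$ be an edge with $L(\sigma)=J_k$ and $|\Theta'|\leq3\nu$. Then $\Theta_K\leq18\nu\rho$, hence $\pi^J_K\leq r_k^2$. By \eqref{e:pi}, \eqref{e:lap} and $\pi^J_{J_k}\geq0$,
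\[
|x_K-x_J|^2=\pi^J_K+\omega_K-\omega_J\leq r_k^2+\omega_{J_k}-\omega_J\leq r_k^2+s_k^2 .
\]
The triangle inequality gives $d_\sigma\leq2s_k+r_k$, which proves \eqref{e:class}.

\emph{Step 3: Summation.} By \eqref{e:step} and \eqref{e:class},
\[
S_k\leq S_{k+1}+C\nu(s_k+r_k)+\frac C{\gamma_k}\big(k+\ln(2+\gamma\nu)\big).
\]
The $s_j$ with $s_j<r_j$ add up to at most $2\rho$. For any other $j$, let $k\leq j$ be the smallest index with $s_j\geq r_k$. Then $J_j\in\A_k$ and $s_j\leq2r_k$. By Step 1, each $k$ arises from at most $d+1$ indices $j$. Hence $\sum_js_j\leq C\rho$. Since $\nu\rho=1/\gamma$, summing over $k$ gives \eqref{e:goal}.
\end{proof}

\section{Decay rates}\label{sec:rates}

\subsection{Lower bounds}

\begin{proof}[Proof of (i) and (ii) in Theorem \ref{theo:main}]
Set $\psi^D=\ln(1+T)$. Then $0\leq\psi\leq\psi^D$ and $u_K/w_K=e^{\psi^D-\psi_K}-1$.

\emph{Step 1: Energy and boundary values.} Take $G=1$ in \eqref{e:green} and use the equality in \eqref{e:w}. Young's inequality gives
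\[
\frac12\int\psi'^2\dmu+\sum_K\sum_{\sigma\in\E_K^D}c_{K,\sigma}\big(e^{\psi^D-\psi_K}-1\big)\leq\frac{d\nu^2}2+1 .
\]
On Dirichlet edges $c_{K,\sigma}\geq m(\sigma)e^{-\nu h}/h$ by \eqref{e:c}. Moreover $e^{-\nu h}(e^t-1)\geq\frac12((t-\nu h)^+)^2$ for $t\geq0$. By the Cauchy-Schwarz inequality we obtain
\begin{equation}\label{e:energy}
\int\psi'^2\dmu\leq C\nu^2,\qquad|D\psi|(\Omega)\leq C\nu,\qquad\int_{\Gamma_D}(\psi^D-\psi)\leq C\nu\sqrt h .
\end{equation}

\emph{Step 2: Proof of (i).} Let $M$ be a median of $\psi$. By \eqref{e:BV} and \eqref{e:energy}, $\psi^D\leq M+C\nu$. Take $\gamma=c/\nu$ with $c\leq\min\{1,1/\diam\Omega\}$. The function $G=e^{-\gamma\psi}$ has median $e^{-\gamma M}$, and \eqref{e:grad} and \eqref{e:I} give $|DG|(\Omega)\leq Cc\int_\Omega G$. For $c$ small enough, depending only on $\Omega$, \eqref{e:BV} yields $\int_\Omega G\leq2e^{-\gamma M}$. This means that $M\leq S(\gamma)+C\nu$. Proposition \ref{p:harnack} now gives $\ln(1+T)\leq C(\nu+Q)$, which is (i).

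\emph{Step 3: Compactness.} To prove (ii), consider any sequence of meshes and data along which $h\to0$ and $(\sqrt\Lambda+Q)/\nu\to0$. In particular $\nu\to\infty$. It suffices to show that $\limsup\psi^D/\nu\leq\sqrt d\,R$. By Steps 1 and 2, $\psi^D/\nu$ is bounded and $\Psi=\psi/\nu$ is bounded in $L^\infty\cap BV(\Omega)$. We pass to a subsequence along which $\psi^D/\nu$ tends to its upper limit $\Psi^D$ and $\Psi\to\Psi_*$ in $L^1(\Omega)$.

For fixed $q>0$, Proposition \ref{p:harnack} applies to $\gamma=q/\nu$ and gives in the limit
\[
-\frac1q\ln\int_\Omega e^{-q\Psi_*}\leq\frac{C\ln(2+q)}q .
\]
Letting $q\to\infty$ shows that $\operatorname{ess\,inf}\Psi_*=0$.

\emph{Step 4: Gradient bound.} Let $\eta\in C_c^\infty(\Omega)$, restricted to the segments of the graph, and let $\mathbf e$ be a unit vector. All points of $\sigma$ are within distance $h$ of all points of $[x_K,x_L]$. Integration by parts on each cell therefore gives, for every Lipschitz $g$ on the graph,
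\begin{equation}\label{e:ibp}
-\int_\Omega g\,\partial_{\mathbf e}(\eta^2)\,\mathrm dx=\int g'(\mathbf e\cdot\bn)\eta^2\dmu+O(h)\int|g'|\dmu,
\end{equation}
where $g$ is piecewise constant on the left-hand side. Taking $g=\mathbf e\cdot x$, and then summing over an orthonormal basis, we recover the isotropy of orthogonal meshes (compare \cite{EG}):
\begin{equation}\label{e:iso}
\int(\mathbf e\cdot\bn)^2\eta^2\dmu\to\int_\Omega\eta^2\,\mathrm dx,\qquad\int\eta^2\dmu\to d\int_\Omega\eta^2\,\mathrm dx .
\end{equation}
Next take $G=\eta^2$ in \eqref{e:super}. With $X^2=\int\ha\psi'^2\eta^2\dmu$, we get
\[
X^2\leq X\Big(\int U^2\eta^2\dmu\Big)^{1/2}+C_\eta\sqrt\Lambda\,X+C_\eta .
\]
Since $\sqrt\Lambda/\nu\to0$, it follows that
\begin{equation}\label{e:cacc}
\limsup\int\Psi'^2\eta^2\dmu\leq\limsup\int\frac{U^2}{\nu^2}\,\eta^2\dmu\leq d\int_\Omega\eta^2\,\mathrm dx .
\end{equation}
Now take $g=\Psi$ in \eqref{e:ibp}. The Cauchy-Schwarz inequality, \eqref{e:iso} and \eqref{e:cacc} give
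\[
-\int_\Omega\Psi_*\,\partial_{\mathbf e}(\eta^2)\,\mathrm dx\leq\sqrt d\int_\Omega\eta^2\,\mathrm dx .
\]
Choosing for $\eta^2$ the translates of a mollifier, we conclude that $|\nabla\Psi_*|\leq\sqrt d$. So $\Psi_*$ is $\sqrt d$-Lipschitz for $d_\Omega$, and it extends continuously to $\overline\Omega$.

\emph{Step 5: Trace.} Let $\Omega_r$ be the set of points of $\Omega$ within distance $r$ of $\Gamma$. By \eqref{e:energy}, the Cauchy-Schwarz inequality and the formula for the volume of cones, $|D\Psi|(\Omega_r)\leq C\,m(\Omega_{r+h})^{1/2}$. Apply the trace inequality to $\Psi-\Psi_*$ multiplied by a cut-off function supported in $\Omega_r$. This gives
\[
\limsup\int_\Gamma|\Psi-\Psi_*|\leq C\,m(\Omega_{2r})^{1/2}\quad\text{for every }r>0 .
\]
Hence the traces converge, and $\Psi_*=\Psi^D$ on $\Gamma_D$ by \eqref{e:energy} and \eqref{h:D}. Steps 3 and 4 now give $\Psi^D\leq\inf\Psi_*+\sqrt d\,R=\sqrt d\,R$.
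\end{proof}

\begin{rema}
Suppose that $U_{K,\sigma}$ is the average over $\sigma$ of $V\mathbf u\cdot\bn_{K,\sigma}$, for a fixed continuous field $\mathbf u$ with $|\mathbf u|\leq1$. By polarization, \eqref{e:iso} says that $\bn\otimes\bn\dmu$ converges weakly to $\mathrm{Id}\,\mathrm dx$. The middle term of \eqref{e:cacc} then equals $\int_\Omega|\mathbf u|^2\eta^2\,\mathrm dx$. So (ii) holds with $R$ in place of $\sqrt d\,R$, and with $\delta$ depending also on $\mathbf u$.
\end{rema}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{theo:opt}]
We take $\alpha=1$ and proceed in three steps.

\emph{Step 1: A bound on the principal eigenvalue.} By the Perron-Frobenius theorem, there are $\lambda>0$ and positive vectors $z$ and $v$ with $(\M z)_K=\lambda m(K)z_K$ and $(\M^\top v)_K=\lambda m(K)v_K$. The solution issued from $f^\infty+z$ is $f^\infty+(1+\lambda\Delta t)^{-n}z$, so it suffices to bound $\lambda$. Let $g$ be a Lipschitz function on the graph vanishing at the cells which touch $\Gamma_D$. Apply \eqref{e:green} to $v$ with $G=g^2$, and maximize pointwise in $\psi'$. We obtain an inequality of Donsker-Varadhan type \cite{DV}:
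\begin{equation}\label{e:DV}
\lambda\int_\Omega g^2=\int\big(\psi'g\,(2\ha g'-Ug)-\ha\psi'^2g^2\big)\dmu\leq\int\frac{(2\ha g'-Ug)^2}{4\ha}\dmu .
\end{equation}

\emph{Step 2: The mesh and the drift.} Fix $t\in(0,1/2)$ and a point $x_0\in\overline\Omega$ at distance $R$ from $\Gamma_D$. Partition $\R^d$ into finitely many convex polyhedral cones $\mathcal C_i$ with vertex $x_0$, so narrow that on $\mathcal C_i$ the direction $(x-x_0)/|x-x_0|$ stays within $t/\sqrt d$ of a unit vector $\mathbf e_i$. In the interior of $\mathcal C_i\cap\Omega$, place the points of a cubic lattice of step $r$ having a main diagonal parallel to $\mathbf e_i$. Take the Voronoi diagram of all these points, restricted to $\Omega$, and split the exterior faces along $\Gamma_D$ and $\Gamma_N$.

This mesh satisfies \eqref{h:orth} with $\xi=1/2$, and $h=O(r)$ as $r\to0$. Outside a neighborhood of width $O(r)$ of $\Gamma\cup\bigcup_i\partial\mathcal C_i$, its cells are cubes of the lattices. We call an edge good if it separates two such cubes. The other interior edges have total $\mu$-measure $O(r)$.

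Let $\Phi(x)=-(1-t)\sqrt d\,\nu|x-x_0|$. Set $U_{K,\sigma}=(\Phi(x_L)-\Phi(x_K))/d_\sigma$ on good edges, and $U_{K,\sigma}=0$ on all other edges. A good edge in $\mathcal C_i$ satisfies $|\bn\cdot\mathbf e_i|=1/\sqrt d$, whence $|U_{K,\sigma}|\leq(1-t)(1+t)\nu\leq\nu$. For fixed $\nu$ and $r\to0$, \eqref{h:B} holds and $\ha_\sigma\to1$ uniformly, because $B$ is continuous and $B(0)=1$.

\emph{Step 3: The test function.} Let $\zeta$ be a smooth function equal to $1$ for $|x-x_0|\leq(1-2t)R$ and to $0$ for $|x-x_0|\geq(1-t)R$. Take $g=\zeta e^{\Phi/2}$ in \eqref{e:DV}, with $\Phi$ interpolated affinely along the segments. On good edges $\Phi'=U$, so that
\[
2\ha g'-Ug=2\ha\,\zeta'e^{\Phi/2}+(\ha-1)Ug .
\]
For fixed $\nu$, the contributions of the last term and of the other edges vanish as $r\to0$. Since $\Omega$ is convex, $\int_\Omega\zeta^2e^\Phi\,\mathrm dx\geq c_t\nu^{-d}$ for $\nu\geq1$, with $c_t>0$. Therefore
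\[
\limsup_{r\to0}\lambda\leq C_t\,\nu^d\exp\big(-(1-2t)^2\sqrt d\,R\,\nu\big).
\]
We conclude by choosing $t$ small, then $\nu$ large, and finally $r$ small.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that the relaxation rate of $B$-schemes is bounded from below on all orthogonal meshes, independently of the boundary data and of the steady state. On convex domains we have determined the exact exponential order of the slowest rate on fine meshes.

One case is not settled. For $d\geq3$ and fluxes such as the Scharfetter-Gummel one, the bound $\alpha e^{-C(1+\nu)}$ is not proved when the mesh is both coarse and degenerate and, in addition, the domain is not convex or the contrast $\Lambda$ is unbounded. There we only obtain $\alpha e^{-C(1+\nu\ln(2+\nu))}$, and we do not know whether the logarithm is necessary.

\end{document}
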